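\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sets that avoid a single distance]{Sharp bounds for spherical sets that avoid a single distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest measure of a subset of the sphere $\Sph^n$, $n\geq 2$, that contains no two points at distance $\theta$, for all $\theta$ sufficiently close to $\pi$ and for all $\theta$ sufficiently close to $\pi/2$. The optimal sets consist of one cap in the first case and of two caps in the second. This proves a conjecture of DeCorte and Pikhurko on two intervals of angles. Previously the answer was known only for the right angle. The result near $\pi$ comes from a stronger form of L\'evy's isoperimetric inequality, in which the small balls that generate the neighborhood of a set are replaced by their boundaries.
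\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the size of a set on the sphere $\Sph^n$ in which one prescribed distance does not occur. The corresponding question for an interval of distances is classical. We write $d$ for the geodesic distance, $|A|$ for the normalized measure of $A$ and $v(r)$ for the measure of a cap of radius $r$. The isodiametric inequality of L\'evy and Schmidt \cite{Sc} says that, for $0<\theta<\pi$,
\begin{equation}\label{eq:isodiam}
|A|\leq v(\theta/2) \qquad\text{if}\ d(x,y)\leq\theta\ \text{for all}\ x,y\in A\,.
\end{equation}

Let us say that $A$ \emph{avoids} $\theta$ if $d(x,y)\neq\theta$ for all $x,y\in A$, and let $\alpha_n(\theta)$ be the supremum of $|A|$ over measurable sets with this property. This hypothesis is much weaker than the one in \eqref{eq:isodiam}. The set may have infinitely many pieces, spread over the whole sphere, and the usual symmetrizations do \emph{not} preserve the constraint.

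The problem of finding $\alpha_n(\pi/2)$ goes back to Witsenhausen \cite{Wi}. Frankl and Wilson \cite{FrWi} showed that this number is exponentially small in $n$, and Kalai conjectured that two opposite caps of radius $\pi/4$ are optimal; see \cite{Ka}. This `double cap conjecture' has recently been proved by Ibiapina, Gomes, Pio, Belo and Ferreira \cite{IbGoPiBeFe}. They deform a pair of sets by a linear map and its inverse transpose, an operation that respects orthogonality but no other angle.

For general $\theta$ there are upper bounds from linear and semidefinite programming \cite{BaNeOlVa,DeOlVa}, and DeCorte and Pikhurko \cite{DePi} proved that the supremum is attained when $n\geq2$. A natural candidate is an open cap of radius $\theta/2$, together with the largest admissible cap around the opposite point. This gives
\begin{equation}\label{eq:conj}
\alpha_n(\theta)\geq
\begin{cases}
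v(\theta/2) & \text{if}\ 2\pi/3\leq\theta<\pi\,,\\
v(\theta/2)+v(\pi-3\theta/2) & \text{if}\ \pi/2\leq\theta\leq2\pi/3\,,\\
2\,v(\theta/2) & \text{if}\ \theta\leq\pi/2\,.
\end{cases}
\end{equation}
It is conjectured in \cite{DePi} that on $\Sph^2$ equality holds for all $\theta\geq2\pi/5$. In particular, for large $\theta$ inequality \eqref{eq:isodiam} should survive when only the single distance $\theta$ is forbidden. Guesses of this kind can fail. The analogous conjecture of Larman and Rogers for subsets of a Euclidean ball is false \cite{OlVa}. As far as we know, $\alpha_n(\theta)$ has not been determined for any $n\geq2$ and any $\theta\in(0,\pi)$ other than $\pi/2$.

We prove that equality holds in \eqref{eq:conj}, in every dimension $n\geq2$, when $\theta$ lies in a neighborhood of $\pi$ or of $\pi/2$, and we find all optimal sets. We also prove that the single cap is a local maximizer, with respect to the measure of the symmetric difference, in the whole range $2\pi/3<\theta<\pi$.

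The main task is to treat sets that differ from caps only in a thin strip. Inside the strip they can be arbitrary measurable sets, so there is no boundary whose second variation could be computed. Instead, we integrate the characteristic functions along meridians. The resulting height functions satisfy a \emph{pointwise} inequality of Hopf--Lax type, just as if a whole interval of distances were forbidden. What is lost in this integration is controlled by taking two steps of the forbidden length in succession. Once the center of mass is fixed, the gap between the first two eigenvalues of the Laplacian on the equator decides the sign, as in Fuglede's work \cite{Fu} on nearly spherical domains. The link between Hopf--Lax formulas and Poincar\'e inequalities is familiar from \cite{BoGeLe}.

Next, we show that a set which is close to the candidate in measure can be confined to such a strip without loss. This uses an iteration in the manner of De~Giorgi \cite{DG}. Closeness in measure, finally, is obtained by compactness. The limiting problem is the isoperimetric problem as $\theta\to\pi$ and the double cap problem as $\theta\to\pi/2$. The general scheme of deducing exact optimality from a limiting problem and a local analysis is known from other geometric problems; see, e.g., \cite{CiLe,KnMu}.

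We stress that we do not prove the conjecture of \cite{DePi} for all angles, and that the compactness argument gives no explicit value for the length of our intervals. For $\theta>2\pi/3$ what is still missing is a proof that optimal sets are close in measure to caps.


\section{Main results}

Throughout, $n\geq2$. All sets are measurable and, after discarding null sets, may be taken to be Borel. Statements about cases of equality are understood up to null sets. We have $v(r)=\int_0^rw(t)\,dt$ with $w(t)=c_n\sin^{n-1}t$.

\begin{theorem}\label{main}
For every $n\geq2$ there is a $\delta>0$ such that the following holds for any set $A\subset\Sph^n$ that avoids $\theta$.
\begin{enumerate}
\item If $\pi-\delta<\theta<\pi$, then $|A|\leq v(\theta/2)$, with equality only if $A$ is a cap.
\item If $\pi/2\leq\theta<\pi/2+\delta$, then $|A|\leq v(\theta/2)+v(\pi-3\theta/2)$, with equality only if $A$ consists of two caps with antipodal centers and radii $\theta/2$ and $\pi-3\theta/2$.
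\item If $\pi/2-\delta<\theta<\pi/2$, then $|A|\leq2\,v(\theta/2)$, with equality only if $A$ consists of two caps of radius $\theta/2$.
\end{enumerate}
In particular, equality holds in \eqref{eq:conj} for these $\theta$.
\end{theorem}

Parts (2) and (3) rely on the double cap theorem of \cite{IbGoPiBeFe}. Nothing else in this paper does.

It is convenient to work with two sets. A pair $(X,Y)$ \emph{avoids} $\epsilon$ if $d(x,y)\neq\epsilon$ for all $x\in X$ and $y\in Y$. Thus $A$ avoids $\theta$ if and only if $(A,-A)$ avoids $\pi-\theta$. We denote by
$$
R(X):=v^{-1}(|X|)
$$
the radius of a cap with the same measure as $X$.

\begin{theorem}\label{levy}
For every $n\geq2$ and $\kappa>0$ there is an $\epsilon_0>0$ with the following property. If $0<\epsilon<\epsilon_0$, if $(X,Y)$ avoids $\epsilon$ and if $R(X),R(Y)\geq\kappa$, then
\begin{equation}\label{eq:levy}
R(X)+R(Y)\leq\pi-\epsilon\,,
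\end{equation}
with equality only if $X$ and $Y$ are caps with antipodal centers.
\end{theorem}

L\'evy's isoperimetric inequality is \eqref{eq:levy} under the assumption that \emph{all} distances between $X$ and $Y$ are at least $\epsilon$. In our setting some lower bound on the sizes is necessary. If $X$ is a cap of radius less than $\epsilon$, then $Y$ may contain a small concentric cap in addition to the opposite one, and \eqref{eq:levy} fails.

\subsection*{Local optimality}
Given a pole $e\in\Sph^n$, we use polar coordinates $(r,u)$, where $r=d(x,e)$ and $u\in\Sph^{n-1}$. The measure is $w(r)\,dr\,du$, with $du$ normalized. In the next theorem $\epsilon$ need not be small.

\begin{theorem}\label{local}
For every $n\geq2$ and $\kappa>0$ there is an $\eta>0$ with the following property. Let $\epsilon>0$ and $\epsilon+\kappa\leq\rho\leq\pi-2\epsilon-\kappa$. If $(X,Y)$ avoids $\epsilon$ and
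\begin{equation}\label{eq:close}
\big|X\,\triangle\,\{r<\rho\}\big|+\big|Y\,\triangle\,\{r>\rho+\epsilon\}\big|\leq\eta\,,
\end{equation}
then \eqref{eq:levy} holds, with equality only for caps with antipodal centers.
\end{theorem}

With $X=A$, $Y=-A$, $\epsilon=\pi-\theta$ and $\rho=\theta/2$ this is the local optimality of the cap for $\theta>2\pi/3$. For the proof of Theorem \ref{levy} it is essential that $\eta$ does not depend on $\epsilon$.

The three theorems are proved in Section \ref{sec:proofs}.


\section{Pairs that differ from caps in a thin strip}\label{sec:strip}

We begin with the special case to which everything else will be reduced.

\begin{proposition}\label{strip}
For every $n\geq2$ and $\kappa>0$ there is an $\omega_0\in(0,\kappa)$ with the following property. Let $\kappa\leq\rho<\rho+\epsilon\leq\pi-\kappa$, let $(X,Y)$ avoid $\epsilon$, and assume that
\begin{equation}\label{eq:strip}
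\begin{split}
\{r<\rho-\omega\}&\subset X\subset\{r\leq\rho+\omega\}\,,\\
\{r>\rho+\epsilon+\omega\}&\subset Y\subset\{r\geq\rho+\epsilon-\omega\}
\end{split}
\end{equation}
with $\omega=\omega_0$. Then \eqref{eq:levy} holds, with equality only for caps with antipodal centers.
\end{proposition}

In this section $c$, $C$ and the constants in $O(\cdot)$ depend only on $n$ and $\kappa$, unless we say otherwise, and $\omega$ is small in terms of these two numbers.

\subsection{Normalization and notation}
By \eqref{eq:strip} we have $|R(X)-\rho|\leq\omega_0$. Moreover, the vector $\int_Xx\,dx\in\R^{n+1}$ differs by $O(\omega_0)$ from $\int_{\{r<\rho\}}x\,dx=n^{-1}c_n(\sin\rho)^n\,e$, so its direction is within $O(\omega_0)$ of $e$. We take this direction as the new pole and $R(X)$ as the new $\rho$. After halving $\kappa$, the hypotheses hold with $\omega=C\omega_0$ and, in addition,
\begin{equation}\label{eq:com}
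|X|=v(\rho)\,,\qquad \int_X u\sin r\,dx=0\,.
\end{equation}
We put $\rho':=\rho+\epsilon$. The inequality to be proved is $|Y|\leq1-v(\rho')$.

Let $\chi$ be the characteristic function of $(-\infty,0)$. For $|h|<\kappa$ we define
$$
f(h,u):=\1_X(\rho+h,u)\,,\qquad g(h,u):=1-\1_Y(\rho'+h,u)\,.
$$
Both functions equal $\chi(h)$ when $|h|>\omega$, and we extend them in this way to all $h\in\R$. The height functions mentioned in the introduction are
$$
H(u):=\int_\R(f-\chi)\,dh\,,\qquad G(u):=\int_\R(g-\chi)\,dh\,.
$$
They are bounded in absolute value by $\omega$. The proof consists in comparing the two numbers
$$
W:=\iint(g-f)\,dh\,du=\int(G-H)\,du\,,\qquad V:=\iint(f-\chi)\,h\,dh\,du\,.
$$
Note that $(f-\chi)h=|f-\chi|\,|h|$, so that $0\leq V\leq\omega^2$.

According to the law of cosines, the points $(\rho+h,u)$ and $(\rho'+h-t,u')$ are at distance $\epsilon$ precisely when $1-\cos d(u,u')$ equals
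$$
F(h,t):=\frac{2\sin(t/2)\,\sin(\epsilon-t/2)}{\sin(\rho+h)\,\sin(\rho'+h-t)}\,.
$$
We use this function only for $|h|\leq5\omega$ and $0\leq t\leq\omega\epsilon$. Since $(X,Y)$ avoids $\epsilon$,
\begin{equation}\label{eq:step}
f(h,u)\leq g(h-t,u')\qquad\text{whenever}\quad 1-\cos d(u,u')=F(h,t)\,.
\end{equation}
The case $t=0$ says that $f\leq g$, and hence $W\geq0$. Let
$$
T:=\cot\rho-\cot\rho'=\frac{\sin\epsilon}{\sin\rho\,\sin\rho'}\,.
$$
Since $\epsilon\leq\pi-2\kappa$, we have $\sin\epsilon\geq c\epsilon$ and $c\epsilon\leq T\leq C\epsilon$. For $t>0$ the formula for $F$ gives
\begin{equation}\label{eq:F}
F=\big(1+O(\omega)\big)\,Tt\,,\qquad \partial_t\log F=\frac{1+O(\omega)}{t}\,,\qquad \partial_h\log F=O(1)\,.
\end{equation}

\subsection{An estimate along the meridians}
If $f$ were the characteristic function of a subgraph, we would have $V=\frac12\|H\|_2^2$. Our first lemma bounds the error in this relation.

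\begin{lemma}\label{vertical}
One has $TV\leq\frac12T\|H\|_2^2+C\omega W$.
\end{lemma}

\begin{proof}
For fixed $u$ we have $\int_{-\omega}^\omega f\,dh=H+\omega$, and therefore
\begin{align*}
\iint_{h'<h}f(h)\big(1-f(h')\big)\,dh'\,dh&=\int_{-\omega}^\omega f(h)(h+\omega)\,dh-\tfrac12(H+\omega)^2\\
&=\int(f-\chi)\,h\,dh-\tfrac12H^2\,.
\end{align*}
It follows that
\begin{equation}\label{eq:theta}
V-\tfrac12\|H\|_2^2=\int_0^{2\omega}\Theta(t)\,dt\,,\qquad \Theta(t):=\iint\big(f(h,u)-f(h-t,u)\big)_+\,dh\,du\,.
\end{equation}

We claim that $\Theta(t)\leq3W$ for $0<t\leq\omega\epsilon$. Only values $|h|\leq\omega$ contribute to $\Theta(t)$. For such $h$ consider the function
$$
t_1\mapsto\log F(h,t_1)-\log F(h-t_1,t-t_1)\,,\qquad 0<t_1<t\,.
$$
By \eqref{eq:F} it increases from $-\infty$ to $+\infty$ with derivative at least $1/t$, and its derivative with respect to $h$ is $O(1)$. Hence it has a unique zero $t_1(h)$, which is smooth in $h$ and satisfies $|t_1'(h)|\leq Ct\leq\frac12$. Define $s(h)$ by $1-\cos s(h)=F(h,t_1(h))$. If $d(u,u')=s(h)$, then \eqref{eq:step} applies twice and gives
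$$
f(h,u)\leq g(h-t_1,u')\,,\qquad f(h-t_1,u')\leq g(h-t,u)\,.
$$
Adding these inequalities and recalling that $g\geq f$, we obtain
$$
\big(f(h,u)-f(h-t,u)\big)_+\leq(g-f)(h-t_1(h),u')+(g-f)(h-t,u)\,.
$$
We average over all pairs $(u,u')$ at distance $s(h)$, so that each of $u$ and $u'$ is uniformly distributed, and then integrate over $|h|\leq\omega$. The map $h\mapsto h-t_1(h)$ has derivative at least $\frac12$. Thus $\Theta(t)\leq2W+W$, as claimed.

By the triangle inequality $\Theta$ is subadditive. Hence $\Theta(t)\leq3(1+2/\epsilon)W$ for all $t\leq2\omega$. We insert this into \eqref{eq:theta} and use $T\leq C\epsilon$.
\end{proof}

\subsection{An estimate across the meridians}
Let $H^\perp$ be the component of $H$ orthogonal to the spherical harmonics of degrees zero and one on $\Sph^{n-1}$. On such functions $-\Delta\geq2n$.

\begin{lemma}\label{horizontal}
One has $nT\|H^\perp\|_2^2\leq(1+C\omega)W$.
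\end{lemma}

\begin{proof}
\emph{Step 1.} Put $b:=(\omega\epsilon/T)^{1/2}\geq c\sqrt\omega$. We first show that, with $T':=T/(1+C\omega)$,
\begin{equation}\label{eq:hopflax}
H(u)\leq G(u')+\frac{d(u,u')^2}{2T'}\qquad\text{whenever}\quad d(u,u')\leq bT\,.
\end{equation}
Let $s=d(u,u')$, which we may assume to be positive. By \eqref{eq:F},
$$
1-\cos s\leq\tfrac12T\omega\epsilon\leq F(h,\omega\epsilon)\,.
$$
Hence for $|h|\leq\omega$ there is a unique $t(h)\in(0,\omega\epsilon]$ with $F(h,t(h))=1-\cos s$. It satisfies $t(h)\leq(1+C\omega)s^2/(2T)$ and $|t'(h)|\leq Ct(h)<1$. We integrate \eqref{eq:step} and write $1=(1-t')+t'$. This yields
\begin{align*}
H(u)+\omega\leq\int_{-\omega}^\omega g(h-t(h),u')\,dh
&\leq\int_{-\omega-t(-\omega)}^\infty g(h,u')\,dh+2\omega\sup|t'|\\
&=G(u')+\omega+t(-\omega)+2\omega\sup|t'|\,,
\end{align*}
which implies \eqref{eq:hopflax}.

\emph{Step 2.} From now on we use only \eqref{eq:hopflax}, the bound $|H|\leq\omega$ and the identity $\int(G-H)\,du=W$. These are preserved if $H$ and $G$ are averaged over rotations of $\Sph^{n-1}$ against the same smooth probability density, and such averages approximate $H$ in $L^2$. We may therefore assume that $H$ and $G$ are smooth.

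Let $H_0:=H$ and, for $0<\tau\leq T'$,
$$
H_\tau(u):=\max\Big\{H(u')-\frac{d(u,u')^2}{2\tau}:\ d(u,u')\leq b\tau\Big\}\,.
$$
These functions are continuous, and $H\leq H_\tau\leq G$ by \eqref{eq:hopflax}. The triangle inequality, together with $(p+q)^2/(\tau+\sigma)\leq p^2/\tau+q^2/\sigma$, shows that
\begin{equation}\label{eq:semigroup}
H_{\tau+\sigma}(u)\geq H_\tau(u')-\frac{d(u,u')^2}{2\sigma}\qquad\text{if}\quad d(u,u')\leq b\sigma\,.
\end{equation}

Consider the smooth vector field $\xi:=2n\nabla(-\Delta)^{-1}H^\perp$. It satisfies
$$
\dv\xi=-2nH^\perp\,,\qquad \int|\xi|^2\,du\leq2n\|H^\perp\|_2^2\,.
$$
We have $\|H^\perp\|_\infty\leq C\omega$, and the gradient of the Green's function is integrable. Therefore $\|\xi\|_\infty\leq C\omega\leq b$, and we may take $u'=\exp_u(\sigma\xi(u))$ in \eqref{eq:semigroup}. For small $\sigma$ the map $u\mapsto u'$ is a diffeomorphism whose inverse has Jacobian $1-\sigma\dv\xi+O(\sigma^2)$. Integration gives
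$$
\int(H_{\tau+\sigma}-H_\tau)\,du\geq\sigma\Big(2n\int H_\tau H^\perp\,du-n\|H^\perp\|_2^2\Big)-O(\sigma^2)\,,
$$
where the error term depends on $\xi$ but not on $\tau$. Since $0\leq H_\tau-H\leq G-H$,
$$
\int H_\tau H^\perp\,du\geq\|H^\perp\|_2^2-C\omega W\,.
$$
We choose $\sigma=T'/N$, sum over $\tau=0,\sigma,\ldots,(N-1)\sigma$ and let $N\to\infty$. The result is
$$
W\geq\int(H_{T'}-H)\,du\geq T'\big(n\|H^\perp\|_2^2-C\omega W\big)\,,
$$
and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{strip}}
The conditions \eqref{eq:com} say that $f-\chi$ has integral zero against $w(\rho+h)$ and against $w(\rho+h)\sin(\rho+h)\,u$. Replacing these weights by their values at $h=0$ causes an error $O(V)$. Thus $|\int H\,du|+|\int Hu\,du|\leq CV$ and
$$
\|H-H^\perp\|_2^2\leq CV^2\leq C\omega^2V\,.
$$
Together with Lemmas \ref{vertical} and \ref{horizontal} this gives
\begin{equation}\label{eq:VW}
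TV\leq\Big(\frac1{2n}+C\omega\Big)W\,.
\end{equation}

Next, $w(\rho+h)/w(\rho)=(\cos h+\cot\rho\,\sin h)^{n-1}$, and similarly for $\rho'$. Hence, for $|h|\leq\omega$,
$$
q(h):=\frac{w(\rho+h)}{w(\rho)}-\frac{w(\rho'+h)}{w(\rho')}=\big(1+O(\omega)\big)(n-1)\,Th\,.
$$
We have $|Y|-1+v(\rho')=-\iint(g-\chi)\,w(\rho'+h)\,dh\,du$. Using $|X|=v(\rho)$ once more, we find
\begin{align*}
\frac{|Y|-1+v(\rho')}{w(\rho')}&=-\iint(g-f)\,\frac{w(\rho'+h)}{w(\rho')}\,dh\,du+\iint(f-\chi)\,q(h)\,dh\,du\\
&\leq-(1-C\omega)W+(1+C\omega)(n-1)\,TV\\
&\leq-\Big(\frac{n+1}{2n}-C\omega\Big)W\,.
\end{align*}
For small $\omega$ the right side is at most $-W/2$, which proves \eqref{eq:levy}. Equality forces $W=0$ and then $V=0$ by \eqref{eq:VW}. This means that $f=g=\chi$ almost everywhere, so $X$ and $Y$ are caps with antipodal centers. \qed


\section{Reduction to a thin strip}\label{sec:cut}

If a piece of $X$ lies deep inside the region occupied by $Y$, it forces holes in $Y$. We would like to delete the piece and fill the holes. In this section we show that there is a place to cut where the exchange is profitable.

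\subsection{Spherical means}
For $0<s<\pi$ let $M_s$ be the operator that averages a function over the points at distance $s$ from a given point. It is a self-adjoint contraction on $L^2(\Sph^n)$. On spherical harmonics of degree $\ell$ it acts as multiplication by $P_\ell(\cos s)$, where $P_\ell$ is the Gegenbauer polynomial normalized by $P_\ell(1)=1$. The classical estimate \cite[Thm.~7.32.2]{Sz} implies that
\begin{equation}\label{eq:decay}
|P_\ell(\cos s)|\leq\min\big\{1,\ C_n(\ell\sin s)^{-1/2}\big\}\,.
\end{equation}
This is where the assumption $n\geq2$ enters. We need the following two facts, which are proved in Appendix \ref{sec:means}.

\begin{lemma}\label{means}
Let $Z\subset\Sph^n$ and $0<s<\pi$.
\begin{enumerate}
\item One has $\|M_s\1_Z\|_2^2\leq C_n\,\big(|Z|/\sin^ns\big)^{1/(n+1)}\,|Z|$.
\item If $U$ contains every point that is at distance $s$ from some point of $Z$, then for every positive integer $k$ with $2ks<\pi$,
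$$
|U|-|Z|\geq k^{-1}\big(\1_Z,(1-M_{2ks})\1_Z\big)\geq0\,.
$$
\end{enumerate}
\end{lemma}

\subsection{Choice of the cut}

\begin{proposition}\label{cut}
For every $n\geq2$ and $\kappa,\omega,K>0$ there is an $\eta>0$ with the following property. Let $0<s\leq\pi-\kappa$ and let $(X,Y)$ avoid $s$. Let $\phi$ and $\psi$ be $1$-Lipschitz functions on $\Sph^n$ such that, for all $\tau\in[\omega/2,\omega]$,
\begin{equation}\label{eq:reach}
\text{if}\ \phi(x)>\tau\,,\ \text{then}\ \psi(y)>\tau\ \text{for some}\ y\ \text{with}\ d(x,y)=s\,.
\end{equation}
Put
$$
D(\tau):=|X\cap\{\phi>\tau\}|\,,\qquad E(\tau):=|\{\psi>\tau\}\setminus Y|\,.
$$
If $D(\omega/2)\leq\eta$, then there is a $\tau\in[\omega/2,\omega]$ such that either $E(\tau)>(1+Ks)D(\tau)$ or $D(\tau)=E(\tau)=0$.
\end{proposition}

\begin{proof}
Here constants depend on $n$, $\kappa$ and $K$. If the conclusion fails, then
\begin{equation}\label{eq:fail}
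D>0\quad\text{and}\quad E\leq(1+Ks)D\qquad\text{on}\ [\omega/2,\omega]\,.
\end{equation}
Let $\gamma:=1/(2(n^2-1))$ and note that $\gamma<1/n$. We shall deduce from \eqref{eq:fail} that, for small $\eta$,
\begin{equation}\label{eq:halve}
D\big(\tau+C_0D(\tau)^\gamma\big)\leq\tfrac12D(\tau)
\end{equation}
whenever both arguments lie in $[\omega/2,\omega]$. This leads to a contradiction. Indeed, let $\tau_0=\omega/2$ and $\tau_{j+1}=\tau_j+C_0D(\tau_j)^\gamma$. If $C_0\sum_{j\geq0}(2^{-j}\eta)^\gamma\leq\omega/2$, then by induction $\tau_j\leq\omega$ and $D(\tau_j)\leq2^{-j}\eta$ for all $j$. Since $D$ is non-increasing, $D(\omega)=0$.

To prove \eqref{eq:halve} we fix $\tau$ and abbreviate $m:=D(\tau)$ and $z:=m/s^n$. We distinguish two cases, using a large constant $C_1$ that is fixed in the first one.

\emph{Case 1: $C_1z^\gamma\leq1$.} Put $\zeta:=C_1z^\gamma s\leq s$ and
$$
Z:=X\cap\{\phi>\tau+\zeta\}\,,\qquad U:=\{\psi>\tau\}\setminus Y\,.
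$$
Note that $\zeta=C_1s^{1-n\gamma}m^\gamma\leq C_0m^\gamma$ for a suitable $C_0$. For $x\in Z$ the sphere of radius $s$ about $x$ misses $Y$, and by \eqref{eq:reach} it contains a point $y$ with $\psi(y)>\tau+\zeta$. Its part within distance $\zeta$ of $y$ therefore lies in $U$. Hence $M_s\1_U\geq c(\zeta/s)^{n-1}$ on $Z$. By Lemma \ref{means}(1), \eqref{eq:fail} and $\sin s\geq cs$,
$$
c\,(\zeta/s)^{n-1}|Z|\leq(M_s\1_Z,\1_U)\leq C\big(z^{1/(n+1)}\,|Z|\,m\big)^{1/2}\,.
$$
In view of the choice of $\gamma$, this says that $|Z|\leq CC_1^{-2(n-1)}m$, where $C$ does not depend on $C_1$. For large $C_1$ we obtain \eqref{eq:halve}.

\emph{Case 2: $C_1z^\gamma>1$.} Now $s\leq Cm^{1/n}$. Let $k$ be the least positive integer with $2ks\geq C_2m^{1/n}$, where $C_2$ is another large constant. Then $ks\leq Cm^{1/n}$. In particular, $2ks\leq\pi/2$ and $Ks\leq1/(8k)$ if $\eta$ is small. By Lemma \ref{means}(1) we can fix $C_2$ so that $(\1_Z,M_{2ks}\1_Z)\leq\frac12|Z|$ whenever $|Z|\leq m$.

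For $\tau\leq\tau'\leq\omega-2s$ we apply Lemma \ref{means}(2) to
$$
Z=X\cap\{\phi>\tau'+2s\}\,,\qquad U=\{\psi>\tau'\}\setminus Y\,.
$$
Its hypothesis follows from \eqref{eq:reach}, because a sphere of radius $s$ has diameter at most $2s$. We get
$$
\Big(1+\frac1{2k}\Big)D(\tau'+2s)\leq E(\tau')\leq\Big(1+\frac1{8k}\Big)D(\tau')\,,
$$
and so $D(\tau'+2s)\leq(1-\frac1{4k})D(\tau')$. After $4k$ such steps we arrive at $D(\tau+8ks)\leq m/2$. Since $8ks\leq Cm^{1/n}\leq C_0m^\gamma$ for a suitable $C_0$, this is \eqref{eq:halve}.
\end{proof}


\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{local}}
Let $\omega=\omega_0<\kappa$ be the number from Proposition \ref{strip}. We put $\Gamma(p):=v(v^{-1}(p)+\epsilon)$ and
$$
\Lambda(X,Y):=\Gamma(|X|)+|Y|-1\,.
$$
This quantity has the same sign as $R(X)+R(Y)-\pi+\epsilon$. We have $\Gamma'(v(t))=w(t+\epsilon)/w(t)$. Hence there is a $K$, depending only on $n$ and $\kappa$, such that for small $\eta$
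$$
(1+K\epsilon)^{-1}\leq\Gamma'(p)\leq1+K\epsilon\qquad\text{if}\quad|p-v(\rho)|\leq\eta\,.
$$
We shall modify the pair twice. Both modifications preserve \eqref{eq:close}.

First, let $\phi=r-\rho$ and $\psi=r-\rho-\epsilon$. If we move a distance $\epsilon$ from $x$ in the direction away from $e$, we reach a point with $r\geq\min\{r(x)+\epsilon,\pi-\epsilon\}$. Since $\pi-\epsilon>\rho+\epsilon+\omega$, condition \eqref{eq:reach} holds with $s=\epsilon$. With $\tau$ from Proposition \ref{cut} we replace $(X,Y)$ by
$$
\big(X\setminus\{r>\rho+\tau\}\,,\ Y\cup\{r>\rho+\epsilon+\tau\}\big)\,.
$$
This pair avoids $\epsilon$, because the new points of $Y$ are farther than $\epsilon$ from what remains of $X$. The value of $\Lambda$ changes by at least $E(\tau)-(1+K\epsilon)D(\tau)$. Thus it increases strictly, unless the sets change only by null sets.

Second, we apply Proposition \ref{cut} to the new pair in the order $(Y,X)$, with $\phi=\rho+\epsilon-r$ and $\psi=\rho-r$. Moving a distance $\epsilon$ from $x$ towards $e$ leads to a point with $r=|r(x)-\epsilon|$. Since $\epsilon<\rho-\omega$, condition \eqref{eq:reach} holds again. With the new $\tau$ we pass to
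$$
\big(X\cup\{r<\rho-\tau\}\,,\ Y\setminus\{r<\rho+\epsilon-\tau\}\big)\,.
$$
This pair also avoids $\epsilon$, and $\Lambda$ changes by at least $(1+K\epsilon)^{-1}E(\tau)-D(\tau)$. As before, this is positive unless the sets change only by null sets.

The final pair satisfies \eqref{eq:strip}, so it has $\Lambda\leq0$ by Proposition \ref{strip}. Hence $\Lambda\leq0$ for the original pair. If equality holds, then the two pairs agree up to null sets and consist of caps with antipodal centers. \qed

\subsection{Small distances}

\begin{proof}[Proof of Theorem \ref{levy}]
Suppose that the theorem is false. Then there are $\epsilon_j\to0$ and pairs $(X_j,Y_j)$ avoiding $\epsilon_j$, which are not caps with antipodal centers, such that
$$
R(X_j),R(Y_j)\geq\kappa\,,\qquad R(X_j)+R(Y_j)\geq\pi-\epsilon_j\,.
$$
Lemma \ref{means}(2), with $U$ the complement of $Y_j$, shows that $|X_j|+|Y_j|\leq1$. Therefore $R(X_j)\leq\pi-\kappa$, and we may assume that $R(X_j)\to\rho\in[\kappa,\pi-\kappa]$. Moreover,
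\begin{equation}\label{eq:white}
0\leq1-|X_j|-|Y_j|\leq v(R(X_j)+\epsilon_j)-v(R(X_j))=\epsilon_j\big(w(\rho)+o(1)\big)\,.
\end{equation}
We shall show that a subsequence converges in measure to a cap of radius $\rho$ and its complement. For large $j$ this contradicts Theorem \ref{local}, applied with $\kappa/2$. The argument is in the spirit of \cite{BoBrMi}.

\emph{Step 1. Compactness.} Fix a small $s>0$ and, for large $j$, choose $k$ with $s\leq2k\epsilon_j\leq2s$. By Lemma \ref{means}(2) and \eqref{eq:white},
$$
\big(\1_{X_j},(1-M_{2k\epsilon_j})\1_{X_j}\big)\leq Ck\epsilon_j\leq Cs\,.
$$
By \eqref{eq:decay} the operator $1-M_{2k\epsilon_j}$ is non-negative, and it is at least $\frac12$ on harmonics of degree $\ell\geq C/s$. The component of $\1_{X_j}$ in these degrees thus has squared norm at most $Cs$. Since $s$ is arbitrary, a subsequence converges in $L^2$. The limit is the characteristic function of a set $X$ with $|X|=v(\rho)$.

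We have $(M_{\epsilon_j}\1_{X_j},\1_{Y_j})=0$ and $M_{\epsilon_j}\1_{X_j}\to\1_X$ in $L^2$, so $|Y_j\cap X|\to0$. Since $|Y_j|\to1-|X|$, the sets $Y_j$ converge in measure to the complement of $X$.

\emph{Step 2. The perimeter of the limit.} Let $\xi$ be a smooth vector field on $\Sph^n$ with $|\xi|<1$. For a unit tangent vector $\nu$ at $x$ we put
$$
\Phi(x,\nu):=\frac{1-|\xi(x)|^2}{|\nu-\xi(x)|^n}\,.
$$
This is the Poisson kernel of the unit ball in the tangent space. Its average over $\nu$ is $1$, and the average of $\Phi\nu$ is $\xi(x)$. An integration by parts then shows that the derivative of $\Phi$ along the geodesic flow has average $\dv\xi(x)$. We integrate the inequality
$$
\1_{Y_j}(x)+\1_{X_j}\big(\exp_x(\epsilon_j\nu)\big)\leq1
$$
against $\Phi$ over the unit tangent bundle. Since the geodesic flow preserves the measure, we obtain
$$
|Y_j|+\int_{X_j}\big(1-\epsilon_j\dv\xi+O(\epsilon_j^2)\big)\,dx\leq1\,,
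$$
with an error term that depends only on $\xi$. Together with \eqref{eq:white} this yields $-\int_X\dv\xi\,dx\leq w(\rho)$. As $\xi$ is arbitrary, the perimeter of $X$ is at most $w(\rho)$, which is the perimeter of a cap of the same measure. Among sets of given measure in $\Sph^n$, caps are the only ones of least perimeter (see \cite{Sc} and, for sets of finite perimeter, \cite{BoDuFu}). Hence $X$ is a cap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We may assume that $\theta\geq\pi/2$ and $|A|\geq v(\theta/2)$. Then Theorem \ref{levy} applies to the pair $(A,-A)$, with $\epsilon=\pi-\theta$ and $\kappa=\pi/4$. It gives $2R(A)\leq\theta$, with equality only for a cap.
\end{proof}

\subsection{Angles close to the right angle}

We use the following result of \cite{IbGoPiBeFe}: \emph{If $n\geq2$ and $S\subset\Sph^n$ avoids $\pi/2$, then $|S|\leq2v(\pi/4)$, with equality only if $S$ consists of two opposite caps of radius $\pi/4$.}

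\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Let $\theta_j\to\pi/2$, and let $A_j$ be a set that avoids $\theta_j$ and whose measure is at least the right side of \eqref{eq:conj}. It suffices to prove that, for infinitely many $j$, the set $A_j$ has the form described in the theorem.

\emph{Step 1. Compactness.} We argue as in the existence proof of \cite{DePi}. After passing to a subsequence, $\1_{A_j}$ converges weakly in $L^2$ to a function $a$ with $0\leq a\leq1$ and $\int a\,dx\geq2v(\pi/4)$. By \eqref{eq:decay}, $M_{\theta_j}$ converges in norm to the compact operator $M_{\pi/2}$. Hence $(a,M_{\pi/2}a)=0$. Let $S$ be the set of density points of $\{a>0\}$. Then $(\1_S,M_{\pi/2}\1_S)=0$ as well.

The set $S$ avoids $\pi/2$. Indeed, if $x,y\in S$, then most rotations in a small neighborhood of the identity map both points into $S$. If $d(x,y)=\pi/2$, the Haar measure of the set of all rotations with this property is $(\1_S,M_{\pi/2}\1_S)$, which would then be positive.

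Since $|S|\geq\int a\,dx$, the quoted theorem shows that $S$ consists of two caps of radius $\pi/4$ with centers $\pm e$, and that $a=\1_S$. In particular, $|A_j\,\triangle\,S|\to0$. From now on $j$ is large and we drop it from the notation.

\emph{Step 2. Reduction to strips.} Let $\omega:=\omega_0/2$, where $\omega_0$ comes from Proposition \ref{strip} with $\kappa=\pi/8$. We put
$$
\theta_0:=\min\{\theta,\pi-\theta\}\,,\qquad r_0:=\min\{r,\pi-r\}\,,\qquad \phi:=r_0-\theta_0/2\,,\qquad \psi:=-\phi\,.
$$
Moving a distance $\theta_0$ from $x$ towards the nearer pole leads to a point with $r_0=|r_0(x)-\theta_0|$. Either this point or its antipode is at distance $\theta$ from $x$. Since $\pi/2-\theta_0<\theta_0/2-\omega$, condition \eqref{eq:reach} holds with $s=\theta$. We take $\tau$ from Proposition \ref{cut}, with $X=Y=A$ and $K=1$, and define
$$
A':=\big(A\cap\{r_0\leq\theta_0/2+\tau\}\big)\cup\{r_0<\theta_0/2-\tau\}\,.
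$$
If $x\in A'$ and $y$ is one of the added points, then $r_0(x)+r_0(y)<\theta_0$. Their distance is therefore less than $\theta_0$ or greater than $\pi-\theta_0$. Thus $A'$ avoids $\theta$. Moreover, $|A'|>|A|$ unless the two sets agree up to a null set.

\emph{Step 3. Conclusion.} Let $A_+$ and $A_-$ be the parts of $A'$ in the two hemispheres about $\pm e$, and let $R_\pm:=R(A_\pm)$. We may assume that $R_+\geq R_-$. The pairs $(A_+,-A_+)$ and $(-A_-,A_-)$ avoid $\pi-\theta$, and the pair $(A_+,A_-)$ avoids $\theta$. All three satisfy the hypotheses of Proposition \ref{strip} with $\rho=\pi/4$, because $\theta$ is close to $\pi/2$. Consequently,
\begin{equation}\label{eq:three}
2R_+\leq\theta\,,\qquad 2R_-\leq\theta\,,\qquad R_++R_-\leq\pi-\theta\,.
\end{equation}
Since $w$ is strictly increasing on $[0,\pi/2]$, the function
$$
\beta(t):=v(t)+v\big(\min\{t,\pi-\theta-t\}\big)
$$
is strictly increasing on $[0,\theta/2]$. By \eqref{eq:three},
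$$
|A|\leq|A'|=v(R_+)+v(R_-)\leq\beta(R_+)\leq\beta(\theta/2)\,.
$$
The last number is the right side of \eqref{eq:conj}, so equality holds throughout. Hence $A=A'$ up to a null set, $R_+=\theta/2$ and $R_-=\min\{\theta/2,\pi-3\theta/2\}$.

If $\theta\geq\pi/2$, the third inequality in \eqref{eq:three} is an equality, and $A_+$ and $A_-$ are caps with antipodal centers. If $\theta<\pi/2$, the first two are equalities, and $A_+$ and $A_-$ are caps of radius $\theta/2$.
\end{proof}


\appendix

\section{Proof of Lemma \ref{means}}\label{sec:means}

For part (1), let $z:=|Z|/\sin^ns$. Since $M_s$ is a contraction, we may assume that $0<z\leq1$. For $L\geq1$ the projection onto the harmonics of degree at most $L$ has a kernel that is bounded by its rank, and hence by $C_nL^n$. Using \eqref{eq:decay} for the higher degrees, we obtain
$$
\|M_s\1_Z\|_2^2\leq C_nL^n|Z|^2+C_n(L\sin s)^{-1}|Z|\,.
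$$
The choice $L\sin s=z^{-1/(n+1)}$ gives the claim.

Part (2) rests on a subadditivity argument like the one used by Kindler and O'Donnell \cite{KiOD} in Gauss space. Let $x_t$ be a unit speed geodesic with uniformly distributed initial point and direction. Its distribution is invariant under shifts of $t$. We put
$$
p(t):=\mathbb P\big(x_0\in Z\,,\ x_t\notin Z\big)=\big(\1_Z,(1-M_t)\1_Z\big)\,.
$$
If $x_0\in Z$ or $x_{2s}\in Z$, then $x_s\in U$. Therefore $|U|\geq|Z|+p(2s)$. If $x_0\in Z$ and $x_{2ks}\notin Z$, then $x_{2is}\in Z$ and $x_{2(i+1)s}\notin Z$ for some $i\in\{0,\ldots,k-1\}$. Hence $p(2ks)\leq k\,p(2s)$, and the two inequalities together prove the assertion. \qed


\end{document}
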